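\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newlist{Cases}{enumerate}{1}
\setlist[Cases]{label={\sc Case \arabic*},wide,labelindent=0pt}

\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\ug}{{\uparrow}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\PRWO}{\mathrm{PRWO}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ID}{\mathsf{ID}}
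\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Layered Goodstein Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03F40 (primary), 03F15, 03F35, 03B30}

\begin{abstract}
The fractal Goodstein process of Fern\'andez-Duque and Weiermann writes numbers with respect to a hierarchy of bases. It is known to terminate, and this fact is independent of Kripke--Platek set theory.

We arrange the bases in nested layers, still using no operation beyond exponentiation, and determine the exact strength of the resulting processes. For $1\leq\nu\leq\omega$, termination of all processes of order $\nu$ is equivalent over $\RCA$ to the well-foundedness of $\psi_0(\varepsilon_{\Omega_\nu+1})$. Termination of one canonical process is equivalent over $\PA$ to the primitive recursive well-foundedness of this ordinal, and hence is independent of $\ID_\nu$. The case $\nu=1$ is the fractal process itself. The case $\nu=\omega$, where a layer is added at each step, gives a Goodstein principle independent of $\PCA+\BI$.
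\end{abstract}

\maketitle

\section{Introduction}

Goodstein's process writes a number in hereditary base $b$, replaces $b$ by a larger base, subtracts one, and starts again. It always reaches zero \cite{Goodstein}, and Peano arithmetic ($\PA$) cannot prove this \cite{KirbyParis}. More precisely, termination for arbitrary non-decreasing sequences of bases is equivalent over $\RCA$ to the well-foundedness of $\varepsilon_0$, and termination for the bases $2,3,4,\dots$ already rules out primitive recursive descending sequences in $\varepsilon_0$; see \cite{Rathjen}.

Fern\'andez-Duque and Weiermann \cite{FW} replaced the single base by a hierarchy of bases, so that the digits of a number are themselves written in smaller bases. Base change then becomes an \emph{upgrade} operator, which searches the next hierarchy for the first base at which the number fits. They proved that this \emph{fractal} process terminates and that Kripke--Platek set theory ($\mathsf{KP}$) does not prove so. Together with Morreel \cite{FMW}, they obtained both facts from a single ordinal assignment and derived phase transitions for theories below $\mathsf{KP}$. They suggest that adding the Ackermann function should increase the strength further.

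The theory $\mathsf{KP}$ has the strength of $\ID_1$, the first of the theories $\ID_\nu$ of $\nu$ times iterated inductive definitions. The proof-theoretic ordinal of $\ID_\nu$ is $\psi_0(\varepsilon_{\Omega_\nu+1})$. The finite levels together correspond to $\PCA_0$, and $\ID_\omega$ corresponds to $\PCA+\BI$, the theory for which Buchholz devised his hydra game \cite{BFPS,Buchholz86,Buchholz87}. Other strong Goodstein principles enrich the notation for numbers. The Ackermann function leads to independence from $\mathsf{ATR}_0$ \cite{AFWW}, and transfinite hierarchies of functions lead to $\ID_1$ \cite{AWW,FWfast} and, in recent work of Gjetaj and Weiermann, to $\ID_2$ \cite{GW}. Weiermann and Wilken \cite{WW} give Goodstein sequences for ordinals up to that of $\PCA_0$.

We show that the fractal idea can be iterated, and that exponentiation alone then suffices to pass all of these levels. We group the bases into blocks, these into larger blocks, and so on. To decide whether a number fits into a block, the upgrade runs the same search one layer further down. The number of layers is the \emph{order} of the process, and order $\omega$ means that this number is finite at each step but may grow. For every $1\leq\nu\leq\omega$ we prove the following.
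\begin{enumerate}
\item Over $\RCA$, termination of all processes of order $\nu$ is equivalent to the well-foundedness of $\psi_0(\varepsilon_{\Omega_\nu+1})$ (Theorem~\ref{thmRCA}).
\item Over $\PA$, termination of the canonical process of order $\nu$ is equivalent to the primitive recursive well-foundedness of this ordinal (Theorem~\ref{thmPA}).
\end{enumerate}
Order $1$ is exactly the process of \cite{FW,FMW}, so here their independence theorems become equivalences. Order $\omega$ gives a true $\Pi^0_2$ sentence which is unprovable in $\PCA+\BI$. We know of no earlier Goodstein principle for this theory, nor of one based on exponentiation alone that goes beyond $\ID_1$.

As in \cite{FMW}, one ordinal assignment serves for both bounds, and its invariance rests on the absorption of small summands in ordinal sums. Ours takes values in Buchholz's notation system \cite{Buchholz86}. The canonical process extends the greedy successors of \cite{FW}. For the lower bound we do not use fundamental sequences. We show instead that $t$ greedy steps create a number for every principal notation of size at most $t$.

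\section{Layered Goodstein processes}\label{secProc}

We start from the following notions of \cite{FW}. For $B\subseteq\N\setminus\{0,1\}$, let $S_B(n)$ be the least element of $B$ above $n$, or $\infty$ if there is none. A non-empty such $B$ is a \emph{base hierarchy} if $b\mid S_B(b)$ for all $b\in B$, where every $b$ divides $\infty$. For $n\geq\min B$, let $\base_B(n)$ be the greatest $b\in B$ with $b\leq n$, and call $n$ \emph{critical} if $\base_B(n)\mid n$. Critical numbers are multiples of $\min B$. We call $[n,n+\base_B(n))$ the \emph{unit} of the critical number $n$.

\begin{definition}
A \emph{layered hierarchy} is a base hierarchy $B$ together with a chain $\{\min B\}=B^0\subseteq B^1\subseteq\dots\subseteq B$ such that $B^k=B$ for some $k$. The least such $k$ is its \emph{order}. A \emph{$j$-block} of $B$ is an interval $[b,S_{B^j}(b))$ with $b\in B^j$. A \emph{cell} is an interval $[b,S_B(b))$ with $b\in B$.
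\end{definition}

Thus the only $0$-block is $[\min B,\infty)$, each $j$-block is partitioned into $(j+1)$-blocks, the $k$-blocks are the cells, and each cell is partitioned into units. A base hierarchy is the same thing as a layered hierarchy of order at most $1$.

For $2\leq b\leq c$, a \emph{digit map from $b$ to $c$} is a strictly increasing $f\colon[0,b)\to[0,c)$ which fixes $0$ and $1$. It induces a base change $\hat f\colon\N\to\N$, defined by $\hat f(0)=0$ and
\[\hat f(b^{e_1}a_1+\dots+b^{e_r}a_r)=c^{\hat f(e_1)}f(a_1)+\dots+c^{\hat f(e_r)}f(a_r),\]
where $e_1>\dots>e_r$ and $0<a_i<b$. Expansions are compared lexicographically, so by induction $\hat f$ is strictly increasing and the right-hand side is a base $c$ expansion. Moreover, $\hat f$ extends $f$, $\hat f(b)=c$, and
\begin{equation}\label{eqRem}
b\mid n\text{ and }r<b\quad\Longrightarrow\quad c\mid\hat f(n)\text{ and }\hat f(n+r)=\hat f(n)+f(r).
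\end{equation}

\begin{definition}\label{defTransfer}
Let $B,C$ be layered hierarchies of order at most $k$. A \emph{transfer of depth $j\leq k$} is a triple $(I,J,f)$, where $I$ is a $j$-block of $B$, $J$ is a $j$-block of $C$, and $f$ is a digit map from $\min I$ to $\min J$. We define a partial map $F=[I,J,f]$ on $[0,\min I)\cup I$. Below $\min I$ it agrees with $f$. On $I$ it is given as follows.
\begin{enumerate}
\item If $j=k$, then $F(n)=\hat f(n)$ if this number lies in $J$. Otherwise $F(n)$ is undefined.
\item If $j<k$, we treat the $(j+1)$-blocks $I'\subseteq I$ from left to right. Let $d=\min I'$. If $F$ is undefined somewhere below $d$, then it is undefined on $I'$. Otherwise let $g=F{\restriction}[0,d)$, and call a $(j+1)$-block $J'\subseteq J$ a \emph{candidate} for $I'$ if $\min J'>F(d-1)$. For $n\in I'$ set
\[F(n)=[I',J',g](n),\]
where $J'$ is the leftmost candidate for which the right-hand side is defined. If there is no such candidate, $F(n)$ is undefined.
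\end{enumerate}
In (2), the transfer $(I',J',g)$ to a candidate $J'$ is \emph{consulted} if there is no candidate $J''$ to the left of $J'$ such that $[I',J'',g]$ is defined on all of $I'$.
\end{definition}

Along with this recursion one sees that $F$ is strictly increasing, has an initial segment of $\N$ as its domain, and sends elements of $I$ into $J$. Indeed, all candidates for $I'$ lie above $F(d-1)$, and if $n<n'$ are in $I'$, then a candidate which accommodates $n'$ also accommodates $n$. In particular, $g$ is a digit map from $d$ to $\min J'$, as the definition requires. The consulted transfers are those which the search reaches for some $n\in I'$.

As in \cite{FW}, we require that no room be wasted at the end of a block.

\begin{definition}
A transfer $(I,J,f)$ with map $F$ is \emph{flush} if $I$ and $J$ are finite and $F(\max I)$ is defined and lies in the last unit of $J$. Every transfer of depth $k$ is \emph{good}. A transfer of depth $j<k$ is \emph{good} if, in the notation of Definition~\ref{defTransfer}:
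\begin{enumerate}[label=(G\arabic*)]
\item whenever $I'$ is not the last $(j+1)$-block of $I$ and $F(\max I')$ is defined and lies in $J'$, the transfer $(I',J',g)$ is flush;
\item all consulted transfers are good.
\end{enumerate}
If $\min B\leq\min C$, the \emph{main transfer} is the transfer between the $0$-blocks with $f(m)=m$. Its map is the \emph{upgrade} $\ug=\ug_B^C$. We call $C$ a \emph{good successor} of $B$ if $\min B\leq\min C$, the main transfer is good, and $\ug$ is total.
\end{definition}

These notions do not depend on $k$. If $B^j=B$ and $C^j=C$, then each $j$-block has a single $(j+1)$-block, and a transfer of depth $j$ merely calls the same triple at depth $j+1$.

\begin{definition}
Let $1\leq\nu\leq\omega$. A \emph{dynamical hierarchy of order $\nu$} is a sequence $\mathcal B=(B_t)_{t\in\N}$ of layered hierarchies of order at most $\nu$, each a good successor of the previous one. Write $\ug_t$ for $\ug_{B_t}^{B_{t+1}}$. Set $\G^{\mathcal B}_0(n)=n$ and
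\[\G^{\mathcal B}_{t+1}(n)=\max\{\ug_t\G^{\mathcal B}_t(n)-1,\,0\}.\]
We say that $\mathcal B$ \emph{terminates} if for every $n$ there is $t$ with $\G^{\mathcal B}_t(n)=0$. The \emph{layered Goodstein principle} $\LG_\nu$ states that every dynamical hierarchy of order $\nu$ terminates.
\end{definition}

In second-order arithmetic, we take $\mathcal B$ to be given together with a function which bounds the order of each $B_t$.

\begin{remark}
Let $k=1$ and $b=\base_B(n)$. Then $\ug n$ is obtained by upgrading the base $b$ digits of $n$ and replacing $b$ by the least $c\in C$ above $\ug(b-1)$ for which the result is below $S_C(c)$. By \cite[Lemma 2.5]{FMW}, this is the upgrade of \cite{FW,FMW}. Condition (G2) is vacuous. Condition (G1) says that, for $\min B<b\in B$, the first multiple of $\base_C(\ug(b-1))$ above $\ug(b-1)$ belongs to $C$, which is their condition on good successors. Hence $\LG_1$ is precisely \cite[Theorem 4.12]{FMW}.
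\end{remark}

\section{Buchholz's ordinals}

From now on we fix $1\leq\nu\leq\omega$. We recall the notation system of \cite{Buchholz86}, restricted to indices up to $\nu$.

Terms and their linear order are defined simultaneously. If $a$ is a term and $u\leq\nu$, then $D_ua$ is a \emph{principal term} of \emph{index} $u$. A \emph{term} is a formal sum $p_1+\dots+p_r$ of principal terms with $p_1\geq\dots\geq p_r$, the empty sum being $0$. Sums are compared lexicographically, and $D_ua<D_wb$ if $u<w$, or $u=w$ and $a<b$. Terms are added like Cantor normal forms: in $a+b$, the summands of $a$ which are smaller than the first summand of $b$ are \emph{absorbed}. Addition is associative, and strictly increasing in its second argument. We identify $m\in\N$ with the \emph{numeral} consisting of $m$ summands $D_00$.

Define finite sets of terms by $G_u(p_1+\dots+p_r)=\bigcup_iG_u(p_i)$ and
\[G_u(D_wb)=\begin{cases}\{b\}\cup G_u(b)&\text{if }u\leq w,\\ \varnothing&\text{if }w<u.\end{cases}\]
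We write $X<a$ if every element of $X$ is below $a$. The set $\OT_\nu$ consists of the terms all of whose subterms $D_ub$ satisfy $G_u(b)<b$. Let
\[W_\nu=\{a\in\OT_\nu: a<D_10\}.\]
For finite $\nu$, this is the initial segment of Buchholz's full system below $D_0D_{\nu+1}0$. The statement $\WO(W_\nu)$ says that $W_\nu$ has no infinite descending sequence. The arithmetical sentence $\PRWO(W_\nu)$ says that it has no primitive recursive one.

\begin{theorem}[\cite{Buchholz86,BFPS}]\label{thmBuchholz}\leavevmode
\begin{enumerate}
\item $W_\nu$ is a well-order of type $\psi_0(\varepsilon_{\Omega_\nu+1})$.
\item $\ID_\nu$ does not prove $\PRWO(W_\nu)$.
\item $\PCA_0$ proves the same arithmetical sentences as $\bigcup_{k<\omega}\ID_k$, and $\PCA+\BI$ proves the same arithmetical sentences as $\ID_\omega$.
\end{enumerate}
\end{theorem}

Let $M_0=0$ and $M_{h+1}=D_\nu M_h$.

\begin{lemma}\label{lemTop}
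Let $a$ be a term.
\begin{enumerate}
\item $a<D_\nu a$ and $G_\nu(a)<a$. In particular, $\OT_\nu$ is closed under $D_\nu$.
\item $a<M_h$ for some $h$.
\item If $a\in W_\nu$ and $a<D_0M_h$, then $G_0(a)<M_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $a$. The inequalities $a<D_\nu a$ and $a<M_1$ are clear unless the first summand of $a$ is some $D_\nu b$. In that case $b<D_\nu b\leq a$ gives $a<D_\nu a$, and $b<M_h$ gives $a<M_{h+1}$. For any summand $D_\nu b$ of $a$ we have $G_\nu(b)<b<a$, so $G_\nu(a)<a$. In (3), each summand of $a$ is some $D_0b$ with $G_0(b)<b<M_h$.
\end{proof}

For terms $a$ and $b\leq D_\nu0$, we abbreviate
\[\pr ab=D_\nu(D_\nu a+b).\]
These are principal terms, and they are ordered like the pairs $(a,b)$ in the lexicographic order.

\section{Termination}

Let $B$ be a layered hierarchy of order at most $\nu$. If $\nu$ is finite, let $k=\nu$. If $\nu=\omega$, let $k$ be any finite bound on the order of $B$.

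We will assign ordinals to the ends of blocks as well as to numbers. The \emph{points} of $B$ are the integers $n\geq\min B$ and the half-integers $s-\frac12$ with $\min B<s\in B$. The point $s-\frac12$ is counted as belonging to the same blocks as $s-1$. So a finite block $I=[b,s)$ has a greatest point $\tp I=s-\frac12$, while $\max I$ still denotes $s-1$. For a point $x$, let $x^\circ$ be the greatest critical number that is at most $x$.

\begin{definition}\label{defO}
By recursion on the point $x$ we define terms $\Lambda(x)$, and $\kappa_j(x)$, $o_j(x)$ for $j\leq k$. Let $d$ be the least element of the cell of $x$.
\begin{enumerate}
\item The \emph{view from $d$} is the following map $\rho_d$ on the integers $m<d$. If $m<\min B$, then $\rho_d(m)$ is the numeral $m$. Otherwise $\rho_d(m)=o_w(m)$, where $w<k$ is greatest such that $m$ and $d$ lie in the same $w$-block.
\item Set $E_d(0)=0$ and, for base $d$ expansions,
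\[E_d(d^{e_1}a_1+\dots+d^{e_r}a_r)=\pr{E_d(e_1)}{\rho_d(a_1)}+\dots+\pr{E_d(e_r)}{\rho_d(a_r)}.\]
\item Set $\Lambda(x)=\pr{E_d(x^\circ)}{\rho_d(x-x^\circ)}$ if $x$ is an integer, and $\Lambda(x)=\pr{E_d(x^\circ)}{D_\nu0}$ otherwise.
\item Set $\kappa_k(x)=\Lambda(x)$. For $j<k$, let $y_1<\dots<y_s$ be the tops of those $(j+1)$-blocks which lie in the $j$-block of $x$ and precede the $(j+1)$-block of $x$. Let
\[\Sigma_j(x)=o_{j+1}(y_1)+\dots+o_{j+1}(y_s)+o_{j+1}(x).\]
If $z_1<\dots<z_r=x$ are the points whose summands are not absorbed in this sum, set
\begin{equation}\label{eqKappa}
\kappa_j(x)=\kappa_{j+1}(z_1)+o_{j+1}(z_2)+\dots+o_{j+1}(z_r).
\end{equation}
\item Set $o_j(x)=D_j\kappa_j(x)$ if $j<\nu$, and $o_j(x)=\kappa_j(x)=\Lambda(x)$ if $j=k=\nu$.
\end{enumerate}
Finally, $o_B(n)=n$ for $n<\min B$, and $o_B(n)=o_0(n)$ otherwise.
\end{definition}

Clauses (4) and (5) are read by downward recursion on $j$. Each $o_j(x)$ is a principal term of index $j$, so $\rho_d$ takes values below $D_\nu0$. If $B^j=B$, then $\kappa_j=\Lambda$. Hence for $\nu=\omega$ nothing depends on the choice of $k$, and $o_j$ is defined for all finite $j$.

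\begin{lemma}\label{lemMon}
Let $d\in B$, let $j\leq k$, and let $x$ be a point in the $j$-block $I$.
\begin{enumerate}
\item For $j<k$, the term $o_j(x)$ is a strictly increasing function of $\Sigma_j(x)$, and this function does not depend on $B$.
\item $\rho_d$ and $E_d$ are strictly increasing, and $\kappa_j$ and $o_j$ are strictly increasing on the points of $I$. In particular, $o_B$ is strictly increasing.
\item $\Lambda(x)=\kappa_k(x)\leq\kappa_{k-1}(x)\leq\dots\leq\kappa_0(x)$.
\item The first summand of $\kappa_j(x)$ is the greatest $\Lambda(y)$ for points $y\leq x$ in $I$. If $\Lambda(y)<\Lambda(x)$ for all points $y<x$ in $I$, then $\kappa_j(x)=\Lambda(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By downward induction, all summands of $\kappa_i(y)$ have index greater than $i$ whenever $i<\nu$, and nothing is absorbed in \eqref{eqKappa}. If $j+1=\nu$, then $\kappa_j(x)=\Sigma_j(x)$. Otherwise, $\kappa_j(x)$ results from $\Sigma_j(x)$ by the map
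\[D_{j+1}a+b\ \longmapsto\ a+b,\]
where the summands of $a$ have index above $j+1$ and those of $b$ have index $j+1$. Because of this separation of indices, both sides are ordered lexicographically by $(a,b)$.

(2) We proceed cell by cell. Suppose that the claims on $\kappa_j$ and $o_j$ hold for all $j$ and all points below $d$. The index $w$ in the definition of $\rho_d(m)$ is non-decreasing in $m$, and numerals lie below every $o_w(m)$. So $\rho_d$ is strictly increasing. By lexicographic comparison, so is $E_d$, and nothing is absorbed in its definition. Hence $\Lambda$ is strictly increasing on the cell of $d$. Now use downward induction on $j$, for the points up to the end of this cell. The sum $\Sigma_j$ increases within a $(j+1)$-block because $o_{j+1}$ does. When we pass from the top of one $(j+1)$-block to a point of the next, a non-zero term is added on the right. So $\Sigma_j$ is strictly increasing on each $j$-block, and (1) applies.

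(3) In \eqref{eqKappa} we have $o_{j+1}(x)\leq o_{j+1}(z_1)$, whence $\kappa_{j+1}(x)\leq\kappa_{j+1}(z_1)\leq\kappa_j(x)$.

(4) For $j=k$ this follows from (2). For $j<k$, the term $\kappa_{j+1}(z_1)$ is the greatest among $\kappa_{j+1}(y_1),\dots,\kappa_{j+1}(y_s),\kappa_{j+1}(x)$, so it has the greatest first summand. The first claim follows by induction. Under the hypothesis of the second, each $\kappa_{j+1}(y_i)$ has first summand below $\Lambda(x)$. Then all $o_{j+1}(y_i)$ are absorbed, and $\kappa_j(x)=\kappa_{j+1}(x)=\Lambda(x)$.
\end{proof}

\begin{lemma}\label{lemNF}
All terms $o_j(x)$ belong to $\OT_\nu$. In particular, $o_B(n)\in W_\nu$ for all $n$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{eqNF}
G_j(\kappa_u(x))<\kappa_j(x)\qquad\text{whenever }j\leq u\leq k\text{ and }j<\nu,
\end{equation}
by induction on $x$ with a secondary downward induction on $u$. We use Lemma~\ref{lemMon}(2),(3) throughout.
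\begin{Cases}
\item ($u=k$). The term $\Lambda(x)$ is built from values $\rho_d(m)$ by sums and $D_\nu$. So an element of $G_j(\Lambda(x))$ lies in $G_\nu(\Lambda(x))$ or in some $G_j(\rho_d(m))$. By Lemma~\ref{lemTop}, $G_\nu(\Lambda(x))<\Lambda(x)\leq\kappa_j(x)$. The set $G_j(\rho_d(m))$ is contained in $\{0\}$ unless $\rho_d(m)=D_w\kappa_w(m)$ with $w\geq j$. In that case $m<x$ lie in the same $j$-block. Thus $\kappa_w(m)\leq\kappa_j(m)<\kappa_j(x)$, and $G_j(\kappa_w(m))<\kappa_j(m)$ by induction.

\item ($u<k$). Write $\kappa_u(x)$ as in \eqref{eqKappa}. The points $z_i\leq x$ lie in the $j$-block of $x$, so by induction $G_j(\kappa_{u+1}(z_i))<\kappa_j(z_i)\leq\kappa_j(x)$. The only other possible elements of $G_j(\kappa_u(x))$ are the terms $\kappa_{u+1}(z_i)$ with $i\geq2$. If there is such an $i$, then
\[\kappa_{u+1}(z_i)\leq\kappa_{u+1}(z_1)<\kappa_u(x)\leq\kappa_j(x).\]
\end{Cases}
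Every principal subterm of $o_j(x)$ is $D_00$, or has index $\nu$, or is some $D_w\kappa_w(y)$ with $w<\nu$. So the lemma follows from Lemma~\ref{lemTop}(1) and the case $u=j$ of \eqref{eqNF}.
\end{proof}

Now let $B$ and $C$ both have order at most $\nu$, and use a common $k$. It will be clear from the argument of $o_j$ or $\rho$ which hierarchy is meant. Call a transfer $(I,J,f)$ \emph{faithful} if $\rho_{\min J}(f(m))=\rho_{\min I}(m)$ for all $m<\min I$. The main transfer is faithful.

\begin{proposition}\label{propPres}
Let $(I,J,f)$ be a good and faithful transfer of depth $j$, with map $F$, and let $n\in I$ be an integer.
\begin{enumerate}
\item If $F(n)$ is defined, then $o_j(F(n))=o_j(n)$.
\item If $F(n)$ is undefined and $J$ is finite, then $o_j(\tp J)<o_j(n)$.
\item If the transfer is flush, then $o_j(\tp J)=o_j(\tp I)$.
\item All consulted transfers are faithful.
\end{enumerate}
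In particular, if $C$ is a good successor of $B$, then $o_C(\ug n)=o_B(n)$ for all $n\in\N$.
\end{proposition}

\begin{proof}
We use downward induction on $j$. Let $b=\min I$ and $c=\min J$.
\begin{Cases}
\item ($j=k$). Faithfulness gives $E_c(\hat f(m))=E_b(m)$ for all $m$, by induction on $m$. With \eqref{eqRem}, this yields (1). Suppose that $J=[c,c')$ is finite, so that $c\mid c'$. If $\hat f(n)\geq c'$, then $\hat f(n^\circ)\geq c'$ by \eqref{eqRem}. Hence $E_b(n^\circ)>E_c(c'-c)$, which gives (2). If the transfer is flush, then $\hat f((\tp I)^\circ)=(\tp J)^\circ$, which gives (3). Item (4) is vacuous.

\item ($j<k$). List the $(j+1)$-blocks of $I$ and $J$ from left to right as $I_0,I_1,\dots$ and $J_0,J_1,\dots$, and put
\[\alpha_s=\sum_{i<s}o_{j+1}(\tp I_i),\qquad\beta_t=\sum_{i<t}o_{j+1}(\tp J_i).\]
By Lemma~\ref{lemMon}(1), we may prove (1)--(3) for $\Sigma_j$ in place of $o_j$. By monotonicity, it suffices to prove (2) for the least $n$ at which $F$ is undefined. We go through those blocks $I_s$ such that $F$ is defined below $\min I_s$, and maintain the following invariant.
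\begin{quote}\itshape
Item (1) holds below $\min I_s$, and $\alpha_s=\beta_t$, where $t$ is the number of blocks $J_i$ which are not candidates for $I_s$.
\end{quote}
For $s=0$ we have $t=0$, and the invariant is trivial. Assume it for $s$, and let $d=\min I_s$ and $g=F{\restriction}[0,d)$.

Let $J_i$ be a candidate, and let $e=\min J_i$. For $m<b$ we have
\[\rho_e(g(m))=\rho_c(f(m))=\rho_b(m)=\rho_d(m).\]
For $b\leq m<d$, the number $g(m)$ lies in $J$ to the left of $J_i$, so $\rho_e(g(m))=o_j(F(m))=o_j(m)=\rho_d(m)$. This proves (4) for $I_s$. By (G2), the induction hypothesis applies to the transfers consulted for $I_s$.

Let $n\in I_s$. By (2) at depth $j+1$, every finite candidate $J_i$ rejected in the search for $F(n)$ satisfies
\begin{equation}\label{eqSkip}
o_{j+1}(\tp J_i)<o_{j+1}(n).
\end{equation}
If $F(n)\in J_{t'}$, then $o_{j+1}(F(n))=o_{j+1}(n)$ by (1) at depth $j+1$. This principal term absorbs the summands in \eqref{eqSkip}, so
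\[\Sigma_j(F(n))=\beta_{t'}+o_{j+1}(n)=\beta_t+o_{j+1}(n)=\Sigma_j(n).\]
If $F(n)$ is undefined and $J$ is finite, then $\Sigma_j(\tp J)$ is $\beta_t$ plus a possibly empty sum of terms below $o_{j+1}(n)$. It is therefore less than $\alpha_s+o_{j+1}(n)=\Sigma_j(n)$. This proves (1) and (2) on $I_s$.

Finally, suppose that $I_s$ is finite, that $F(\max I_s)\in J_{t'}$, and that either $I_{s+1}$ exists or $(I,J,f)$ is flush. Then $(I_s,J_{t'},g)$ is flush, in the first case by (G1). By (3) at depth $j+1$,
\[o_{j+1}(\tp J_{t'})=o_{j+1}(\tp I_s)>o_{j+1}(\max I_s).\]
Using \eqref{eqSkip} with $n=\max I_s$, we obtain $\beta_{t'+1}=\beta_t+o_{j+1}(\tp I_s)=\alpha_{s+1}$. If $I_{s+1}$ exists, this is the invariant for $s+1$. Otherwise $I_s$ and $J_{t'}$ are the last blocks of $I$ and $J$, and the equation reads $\Sigma_j(\tp J)=\Sigma_j(\tp I)$. This proves (3).\qedhere
\end{Cases}
\end{proof}

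\begin{theorem}\label{thmTerm}
Every dynamical hierarchy of order $\nu$ terminates. Moreover, $\RCA$ proves that $\WO(W_\nu)$ implies $\LG_\nu$.
\end{theorem}

\begin{proof}
Let $n_t=\G^{\mathcal B}_t(n)$. If $n_t>0$, then Lemma~\ref{lemMon} and Proposition~\ref{propPres} give
\[o_{B_{t+1}}(n_{t+1})<o_{B_{t+1}}(\ug_tn_t)=o_{B_t}(n_t).\]
By Lemma~\ref{lemNF} these terms lie in $W_\nu$, so some $n_t$ is zero.

We check that the argument is available in $\RCA$. The assignment is primitive recursive in the layers of $B$. To decide whether $[I,J,f](n)=m$, one only has to tabulate at most $((n+1)(m+1))^k$ transfers of each depth, for arguments up to $n$ and values up to $m$. So this relation is primitive recursive in the layers of $B$ and $C$, uniformly in $k$. If $J$ is finite, then all values are bounded, and so are all arguments in the domain. Hence it is decidable whether a transfer is flush, faithful, or consulted by a given one. We need Proposition~\ref{propPres} only for transfers reached from a good main transfer by a finite chain of consultations. These are all good, and for them each of the inductions above is on a $\Pi^0_1$ formula.
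\end{proof}

\section{The canonical dynamical hierarchy}

The greedy successor of \cite{FW} opens a new base for every critical number. We do the same in every layer: each critical number $n$ receives a new block, which holds a copy of its old block up to $n$.

\begin{definition}\label{defCopy}
Let $B$ have order at most $k$. Let $I$ be a $j$-block with $j\leq k$, let $n\in I$ be critical, and let $f$ be a digit map from $\min I$ to $c$. The \emph{copy of $I$ up to $n$ along $f$} consists of a finite interval $J$ with $\min J=c$, nested partitions of $J$ into blocks of depths $j+1,\dots,k$, and a strictly increasing map $F$ on $[0,n+\base_B(n))$ which extends $f$ and sends the remaining arguments into $J$.
\begin{enumerate}
\item If $j=k$, then $J=[c,\hat f(n)+c)$ and $F$ is the restriction of $\hat f$.
\item If $j<k$, let $n_0<\dots<n_s=n$ be the critical numbers of $I$ up to $n$. We construct the $(j+1)$-blocks $J_0,\dots,J_s$ of $J$ in turn. At step $i$, the map $F$ has been defined below $n_i$. Let $I'$ be the $(j+1)$-block of $n_i$, let $c_i$ be the least number $\geq c$ outside $J_0,\dots,J_{i-1}$, and regard $g=F{\restriction}[0,\min I')$ as a digit map to $c_i$. Let $(J_i,F_i)$ be the copy of $I'$ up to $n_i$ along $g$, and let $F$ agree with $F_i$ on the unit of $n_i$.
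\end{enumerate}
For $k\geq1$ and $\mu\geq\min B$, the \emph{$(k,\mu)$-greedy successor} $C$ of $B$ is obtained by applying (2) to the $0$-block of $B$, with $c=\mu$ and $f(m)=m$, and running through all critical numbers. The set $C^j$ consists of the least elements of the resulting blocks of depth $j$, and $C=C^k$.
\end{definition}

In (1) we have $c\mid\hat f(n)+c$, so $C$ is a layered hierarchy of order at most $k$. We regard its $0$-block as an infinite copy of the $0$-block of $B$.

\begin{lemma}\label{lemGreedy}
Let $C$ be the $(k,\mu)$-greedy successor of $B$, where $k\leq\nu$. Suppose that the $j$-block $J$ of $C$ was constructed as a copy of $I$ along $f$, with map $F$.
\begin{enumerate}
\item If $j<k$, then $F(n_i)$ is the last critical number of $J_i$ for every $i$.
\item The transfer $(I,J,f)$ is good and faithful, and $[I,J,f]$ equals $F$ as a partial map.
\end{enumerate}
In particular, $C$ is a good successor of $B$.
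\end{lemma}

\begin{proof}
By downward induction on the depth, the map of a copy up to $n$ sends $n$ to the last critical number of the copy, and the unit of $n$ into the last unit. This gives (1).

We prove by downward induction on $j$ that $(I,J,f)$ is good and has map $F$. For $j=k$, we know from \eqref{eqRem} that $\hat f$ sends the unit of $n$ into $J$ and all larger numbers beyond $J$.

Let $j<k$, and consider the $(j+1)$-blocks $I'\subseteq I$ from left to right. Suppose that $\min I'=n_t$ and that the two maps agree below $n_t$. Then the candidates for $I'$ are $J_t,J_{t+1},\dots$. For each $n_i\in I'$, the transfer $(I',J_i,g)$ is good and has map $F_i$ by induction, and the domain of $F_i$ ends with the unit of $n_i$. So $J_i$ is the first candidate to accommodate this unit, and the two maps agree on it.

If $I'$ has a last critical number and it is some $n_i$, then $(I',J_i,g)$ is flush and no later candidate is consulted. Otherwise, every candidate is a $J_i$ with $n_i\in I'$. In both cases, the transfers consulted for $I'$ are exactly the $(I',J_i,g)$ with $n_i\in I'$, and (G1) and (G2) hold for $I'$. If $J$ is a copy up to $n$, then a number beyond the unit of $n$ is rejected by all candidates if it lies in the $(j+1)$-block of $n$, and no candidates remain for later blocks. So the domains also agree.

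Every copy is thus reached from the main transfer by a chain of consultations, and faithfulness follows from Proposition~\ref{propPres}(4).
\end{proof}

\begin{example}
Let $B=\{2,4\}$ with $B^1=\{2\}$ and $B^2=B$, and let $C$ be its $(2,3)$-greedy successor. The critical numbers $2,4,8$ give rise to the $1$-blocks
\[[3,6),\qquad[6,12)\cup[12,24),\qquad[24,48)\cup[48,96)\cup[96,2400),\]
displayed here with their cells. We get $\ug2=3$, $\ug4=12$ and $\ug8=96\cdot24$. The digit $2$ of $8=4\cdot2$ has not become $\ug2$, as it would in the fractal process. It lies in the same $1$-block as $8$, so it is copied along with $8$ and becomes $24$.
\end{example}

\begin{definition}
A dynamical hierarchy $(B_t)_{t\in\N}$ of order $\nu$ is \emph{greedy} if each $B_{t+1}$ is the $(k_t,\mu)$-greedy successor of $B_t$ for some $\mu\geq\max\{\min B_t,t+3\}$. Here $k_t=\min\{\nu,r+t+1\}$ and $r$ is the order of $B_0$.

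The \emph{canonical dynamical hierarchy} $\mathcal C^\nu$ is the greedy one with $B_0=\{2\}$ and $\min B_t=t+2$. The $\Pi^0_2$ sentence $\CG_\nu$ states that $\mathcal C^\nu$ terminates.
\end{definition}

The hierarchy $\mathcal C^1$ is the greedy dynamical hierarchy of \cite{FW}.

\section{Saturation}

We now show that greedy steps produce numbers with prescribed ordinals. Let $P$ be the set of principal terms in $\OT_\nu$ of index below $\nu$. The \emph{size} $|a|$ of a term is the sum of the sizes of its summands, where $|D_\nu b|=|b|+1$, and $|D_ub|=|b|+u+1$ for $u<\nu$.

\begin{definition}
We define terms $\tau(a)$ for $a\in\OT_\nu$, $\sigma(p)$ for principal $p\in\OT_\nu$, and $\iota(p)$ for $p\in P$. If $a$ has the distinct summands $p_1>\dots>p_r$, with multiplicities $m_1,\dots,m_r$, then
\[\tau(a)=\pr{\sigma(p_1)}{m_1}+\dots+\pr{\sigma(p_r)}{m_r}+\pr{\pr01}1.\]
We set $\sigma(D_\nu b)=\tau(b)$. For $p=D_ub\in P$, we set $\iota(p)=D_u\pr{\tau(b)}0$ and $\sigma(p)=\pr0{\iota(p)}$.
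\end{definition}

Note that $\pr01=E_d(1)$ and $\pr{\pr01}1=E_d(d)$ for every base $d$.

\begin{lemma}\label{lemIota}
The maps $\tau$, $\sigma$ and $\iota$ are strictly increasing, and all values of $\sigma$ exceed $\pr01$.
\end{lemma}

\begin{proof}
For $p\in P$ and any $b$, we have $\pr01<\sigma(p)<\pr{\pr01}1\leq\tau(b)$. This gives the last claim, and it shows that $\sigma$ preserves the order between elements of $P$ and principal terms of index $\nu$. Now use induction on a bound for the sizes. Monotonicity of $\iota$ and $\sigma$ follows from that of $\tau$ on smaller terms. Monotonicity of $\tau$ follows from that of $\sigma$, since terms are ordered lexicographically by their lists of pairs $(p_i,m_i)$, and the final summand of $\tau(a)$ is below every $\pr{\sigma(p)}m$.
\end{proof}

For $a\in\OT_\nu$, let $H(a)$ be the set of those $D_ub\in P$ which have an occurrence in $a$ that is not inside the argument of any $D_w$ with $w<u$. Let $H_j(a)$ consist of the elements of $H(a)$ of index below $j$. Directly from the definitions,
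\begin{equation}\label{eqH}
D_jb\in H(a)\quad\Longrightarrow\quad H_j(b)\subseteq H_j(a)\ \text{ and }\ b\in G_u(a)\text{ for all }u\leq j.
\end{equation}
A block $I$ \emph{sees} a set $X\subseteq P$ if $\iota(q)$ is a value of $\rho_{\min I}$ for every $q\in X$. The view from a sub-block of $I$ extends the view from $I$, so sub-blocks see whatever $I$ sees.

\begin{definition}
A layered hierarchy is \emph{$t$-saturated} if the following holds for all $p=D_ua\in P$ with $|p|\leq t$. Whenever a $u$-block $I$ sees $H_u(a)$ and contains a critical $n$ with $o_u(n)\geq\iota(p)$, there is $m\leq n$ in $I$ such that $o_u(m)=\iota(p)$ and $m$ is the last critical number of its $(u+1)$-block.
\end{definition}

Every layered hierarchy is $0$-saturated.

\begin{lemma}\label{lemSee}
Let $B$ be $t$-saturated, let $a\in\OT_\nu$ with $|a|\leq t$, and let $j<\nu$. Suppose that $n$ is critical, that its $j$-block sees $H_j(a)$, and that $\iota(q)<o_j(n)$ for all $q\in H(a)$ of index $j$. Then the $(j+1)$-block of $n$ sees $H_{j+1}(a)$.
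\end{lemma}

\begin{proof}
Let $I\supseteq I'$ be the $j$-block and the $(j+1)$-block of $n$. We only have to consider $q=D_jb\in H(a)$. By \eqref{eqH}, $I$ sees $H_j(b)$. Saturation gives $m\in I$ with $o_j(m)=\iota(q)$ which is the last critical number of its $(j+1)$-block. Since $m<n$ and $n$ is critical, $m$ lies to the left of $I'$. Hence $\rho_{\min I'}(m)=o_j(m)=\iota(q)$.
\end{proof}

\begin{lemma}\label{lemReal}
Let $B$ be $t$-saturated with $\min B>t$, and let $p=D_ua\in P$ with $|p|\leq t+1$. Suppose that the $u$-block $I$ sees $H_u(a)$ and contains a critical $n$ with $o_u(n)\geq\iota(p)$. Then $o_u(m)=\iota(p)$ for some critical $m\leq n$ in $I$.
\end{lemma}

\begin{proof}
Let $\lambda=\pr{\tau(a)}0$. Since $\kappa_u(n)\geq\lambda$, Lemma~\ref{lemMon}(4) shows that there is a least point $m\leq n$ in $I$ with $\Lambda(m)\geq\lambda$. The second component of $\lambda$ is $0$, so $\Lambda(m^\circ)\geq\lambda$ as well. Thus $m$ is critical.

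If $\nu=\omega$, choose $k$ above all finite indices in $p$, so that in any case $H_k(a)=H(a)$. Let $q=D_jb\in H(a)$ with $j\geq u$. By \eqref{eqH} and $p\in\OT_\nu$, we have $b<a$. Hence
\[\iota(q)=D_j\pr{\tau(b)}0<D_j\Lambda(m)\leq o_j(m).\]
We may therefore apply Lemma~\ref{lemSee} to $m$ for $j=u,\dots,k-1$. It follows that the cell of $m$ sees $H(a)$. Let $d$ be the base of $m$, and for $q\in H(a)$ let $e(q)<d$ be the number with $\rho_d(e(q))=\iota(q)$.

Consider the terms $b$ obtained from $a$ by passing zero or more times to the argument of a summand of index $\nu$. Their summands of index below $\nu$ belong to $H(a)$. For such $b$, with distinct summands $p_1>\dots>p_r$ of multiplicities $m_1,\dots,m_r$, we recursively define
\[N(b)=d^{e(p_1)}m_1+\dots+d^{e(p_r)}m_r+d,\qquad\text{where }e(D_\nu b')=N(b').\]
We claim that $E_d(N(b))=\tau(b)$. We have $E_d(e(p_i))=\sigma(p_i)$, by the choice of $e(p_i)$ if $p_i\in P$ and by induction otherwise. As $E_d$ is strictly increasing, Lemma~\ref{lemIota} gives $e(p_1)>\dots>e(p_r)>1$. Also $m_i\leq t<\min B$, so $\rho_d(m_i)=m_i$. Thus the displayed sum is a base $d$ expansion, and the claim follows.

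Now $N(a)$ is a positive multiple of $d$ with $E_d(N(a))=\tau(a)\leq E_d(m)$. So $N(a)\leq m$ is a critical number in the cell of $m$, and $\Lambda(N(a))=\lambda$. By minimality, $m=N(a)$, and $\Lambda(y)<\lambda$ for all earlier points $y$ of $I$. Lemma~\ref{lemMon}(4) gives $o_u(m)=D_u\lambda=\iota(p)$.
\end{proof}

\begin{proposition}\label{propSat}
If $(B_t)_{t\in\N}$ is greedy, then $B_t$ is $t$-saturated for every $t$.
\end{proposition}

\begin{proof}
Assume that $B=B_t$ is $t$-saturated, and let $C=B_{t+1}$. Let $p=D_ua\in P$ with $|p|\leq t+1$. Then $|a|\leq t$ and $u<k_t$. Let $J$ be a $u$-block of $C$ which sees $H_u(a)$ and contains a critical $n'$ with $o_u(n')\geq\iota(p)$.

For $j\leq u$, let $J^j$ be the $j$-block containing $J$. It was constructed as a copy of a $j$-block $I^j$ of $B$, with a map $F^j$. By Lemma~\ref{lemGreedy} and Proposition~\ref{propPres}, $F^j$ preserves $o_j$. For $j<u$, the block $J^{j+1}$ is a copy of $I^{j+1}\subseteq I^j$ up to some critical $x_{j+1}\in I^{j+1}$, and $F^j(x_{j+1})\in J^{j+1}$.

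We show by induction on $j\leq u$ that $I^j$ sees $H_j(a)$. This is trivial for $j=0$. Let $j<u$, and let $q\in H(a)$ have index $j$. Since $J$ sees $H_u(a)$, we have $\iota(q)=o_j(y)$ for some $y\in J^j$ to the left of $J^{j+1}$. Therefore
\[\iota(q)<o_j(F^j(x_{j+1}))=o_j(x_{j+1}).\]
By Lemma~\ref{lemSee}, $I^{j+1}$ sees $H_{j+1}(a)$.

By Lemma~\ref{lemGreedy}(1), the last critical number in the $(u+1)$-block of $n'$ is $F^u(n)$ for some critical $n\in I^u$. Then $o_u(n)\geq o_u(n')\geq\iota(p)$. Lemma~\ref{lemReal} gives a critical $m\leq n$ in $I^u$ with $o_u(m)=\iota(p)$. So $o_u(F^u(m))=\iota(p)$, and in particular $F^u(m)\leq n'$. By Lemma~\ref{lemGreedy}(1) again, $F^u(m)$ is the last critical number of a $(u+1)$-block in $J$.
\end{proof}

Being $t$-saturated is a $\Pi^0_1$ property, and the other inductions in this and the previous section concern finite computations. So these results are provable in $\RCA$. For the computable hierarchy $\mathcal C^\nu$, they are also provable in $\PA$.

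\section{Independence}

Let $\tow_0(b)=1$ and $\tow_{h+1}(b)=b^{\tow_h(b)}$. We say that $B$ has \emph{height at most $h$} if $S_B(b)\leq\tow_h(b)$ for all $b\in B$. If there is no such $h$, then $B$ has \emph{unbounded height}. Every finite $B$ has unbounded height. Define terms $\theta_0=\pr01$ and $\theta_{h+1}=\pr{\theta_h}1$, and let $\eta_h=D_0\pr{\theta_h}0\in W_\nu$.

\begin{lemma}\label{lemHeight}
If $B$ has height at most $h$, then $o_B(n)<\eta_h$ for all $n$. If $B$ has unbounded height, then every term $D_0a$ is below some $o_B(n)$.
\end{lemma}

\begin{proof}
For every $b\in B$ we have $E_b(\tow_h(b))=\theta_h$. If the height is at most $h$, then $\Lambda(x)<\pr{\theta_h}0$ for all points $x$, and we apply Lemma~\ref{lemMon}(4). If the height is unbounded, then for each $h\geq1$ there is $b$ such that $n=\tow_h(b)$ lies in the cell of $b$. Then $\Lambda(n)=\pr{\theta_h}0$, so $o_B(n)\geq\eta_h$. Since $\pr{\theta_h}0>\theta_h>M_h$, the claim follows from Lemma~\ref{lemTop}(2).
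\end{proof}

\begin{proposition}\label{propSim}
Let $\mathcal B=(B_t)_{t\in\N}$ be greedy, with $B_0$ of unbounded height. Suppose that $p_0>p_1>\cdots$ are principal terms in $W_\nu$ and $s_0<s_1<\cdots$ are numbers such that, for all $i$,
\[|p_i|\leq s_i\qquad\text{and}\qquad s_{i+1}-s_i\leq\min B_{s_i}.\]
Then $\mathcal B$ does not terminate. This implication is provable in $\RCA$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemHeight}, choose $n_0$ with $o_{B_0}(n_0)\geq\iota(p_0)$, and let $n_{t+1}=\ug_tn_t$. Then $o_{B_t}(n_t)\geq\iota(p_i)$ for all $t$ and $i$, and the same holds for any critical number above $n_t$. Since $H_0(a)$ is always empty, Proposition~\ref{propSat} provides, for each $t\geq s_i$, a $B_t$-critical number $m_{t,i}$ with $o_{B_t}(m_{t,i})=\iota(p_i)$. By monotonicity and preservation, $\ug_tm_{t,i}=m_{t+1,i}$. For $t\geq s_{i+1}$ we have $m_{t,i}>m_{t,i+1}$, and both numbers are multiples of $\min B_t$. So
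\begin{equation}\label{eqGap}
m_{t,i}\geq m_{t,i+1}+\min B_t.
\end{equation}

Let $g_t=\G^{\mathcal B}_t(n_0+s_1)$. Upgrades are strictly increasing, so $\ug_t(m+r)\geq\ug_tm+r$. Hence $g_t\geq n_t+s_1-t$ for $t\leq s_0$. We show by induction on $t$ that
\[g_t\geq m_{t,i}+(s_{i+1}-t-1)\qquad\text{whenever }s_i\leq t<s_{i+1}.\]
For $t=s_0$ this follows from $n_t\geq m_{t,0}$. If it holds for $t$, then $g_t>0$ and $g_{t+1}\geq m_{t+1,i}+(s_{i+1}-t-2)$. This is the claim if $t+1<s_{i+1}$. If $t+1=s_{i+1}$, then \eqref{eqGap} gives
\[g_{t+1}\geq m_{t+1,i}-1\geq m_{t+1,i+1}+(s_{i+2}-s_{i+1}-1),\]
as required. Thus $g_t$ is never zero.
\end{proof}

We identify the ordinals below $\omega^\omega$ with the elements of $W_\nu$ below $D_0D_01$, so that $\omega^e$ is $D_0e$ for $e\in\N$.

\begin{lemma}\label{lemPi}
Let $\alpha_0\in W_\nu$. There is a primitive recursive map $\pi$ which sends pairs $(\alpha,\gamma)$, with $\alpha\leq\alpha_0$ in $W_\nu$ and $\gamma<\omega^\omega$, to principal terms of $W_\nu$. It is strictly increasing for the lexicographic order, and $|\pi(\alpha,\gamma)|-|\alpha|-|\gamma|$ is constant.
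\end{lemma}

\begin{proof}
Choose $M=M_h$ with $h\geq1$ and $\alpha_0<D_0M$, and set
\[\pi(\alpha,\gamma)=D_0\big(M+D_0(M+\alpha)+\gamma\big).\]
Nothing is absorbed here, which gives monotonicity and the size. By Lemma~\ref{lemTop}, the sets $G_0(M)$, $G_0(\alpha)$ and $G_0(\gamma)$ lie below $M$. Moreover, $\alpha<D_0M$ yields $M+\alpha<M+D_0(M+\alpha)$. So both displayed applications of $D_0$ meet the condition in the definition of $\OT_\nu$.
\end{proof}

\begin{theorem}\label{thmRCA}
For $1\leq\nu\leq\omega$, the theory $\RCA$ proves that $\LG_\nu$ is equivalent to $\WO(W_\nu)$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thmTerm}. For the other, let $\alpha_0>\alpha_1>\cdots$ be in $W_\nu$. Put $p_i=\pi(\alpha_i,0)$ and $s_i=i+\max_{j\leq i}|p_j|$. Let $B_0$ be any layered hierarchy of order at most $\nu$ and of unbounded height, for example $\{2\}$. By recursive comprehension, there is a greedy dynamical hierarchy starting with $B_0$ such that $\min B_t=\min B_0+s_{t+1}$ for $t>0$. Since $s_i>i$, we have $\min B_{s_i}\geq s_{i+1}$. By Proposition~\ref{propSim}, this hierarchy does not terminate.
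\end{proof}

In the canonical hierarchy the minima are fixed, so we slow down the descending sequence instead. We use the padding method credited to H.~Friedman, following Rathjen's treatment of the classical process.

\begin{lemma}[{\cite[Lemma 3.2]{Rathjen}}]\label{lemSlow}
$\PA$ proves the following. For every primitive recursive $f\colon\N\to\N$ there are a primitive recursive $\gamma\colon\N^2\to\omega^\omega$ and a constant $K$ such that $\gamma(i,m)>\gamma(i,m+1)$ whenever $m<f(i)$, and all exponents and coefficients of $\gamma(i,m)$ are at most $K(i+m+1)$.
\end{lemma}

\begin{theorem}\label{thmPA}
For $1\leq\nu\leq\omega$, the theory $\PA$ proves that $\CG_\nu$ is equivalent to $\PRWO(W_\nu)$.
\end{theorem}

\begin{proof}
Write $\mathcal C^\nu=(B_t)_{t\in\N}$ and $g_t=\G^{\mathcal C^\nu}_t(n)$. The number $g_{t+1}$ and the layers of $B_{t+1}$ up to $g_{t+1}$ are computed from $g_t$ and the layers of $B_t$ up to $g_t$. By Definition~\ref{defCopy}, this involves constructing at most $(g_t+1)^{k_t}$ cells one after another, each by a base change. So $t\mapsto o_{B_t}(g_t)$ is primitive recursive. As it descends while $g_t>0$, the sentence $\PRWO(W_\nu)$ implies $\CG_\nu$.

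Conversely, let $\alpha_0>\alpha_1>\cdots$ be a primitive recursive sequence in $W_\nu$. Apply Lemma~\ref{lemSlow} to $f(i)=|\alpha_{i+1}|$. List the pairs $(i,m)$ with $m\leq f(i)$ lexicographically, and let $p_r=\pi(\alpha_i,\gamma(i,m))$ if $(i,m)$ has position $r$. These are strictly descending principal terms. We have $i+m\leq r$, and $|\alpha_i|\leq r$ if $i>0$. Hence $|p_r|$ is bounded by a polynomial in $r$, and there is $L\geq1$ with $|p_r|\leq2^rL$ for all $r$. Put $s_r=2^rL$. Then
\[s_{r+1}-s_r=s_r<\min B_{s_r}.\]
All objects involved are computable, so the proof of Proposition~\ref{propSim} goes through in $\PA$ and refutes $\CG_\nu$.
\end{proof}

\begin{corollary}
For $1\leq\nu\leq\omega$, the sentence $\CG_\nu$ is true and is not provable in $\ID_\nu$. Moreover:
\begin{enumerate}
\item $\PCA_0$ does not prove that $\mathcal C^k$ terminates for all finite $k\geq1$.
\item $\PCA+\BI$ does not prove that $\mathcal C^\omega$ terminates.
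\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thmBuchholz}, \ref{thmTerm} and~\ref{thmPA}. For (1), a proof in $\PCA_0$ would yield one in some $\ID_k$, and this theory would then prove $\CG_k$.
\end{proof}

\section{Phase transitions}

In \cite{FMW}, the strength of the fractal process is related to the gaps in its first hierarchy. In every order, we can say exactly which first hierarchies give the full ordinal. Let $\LG_\nu(B)$ state that every dynamical hierarchy of order $\nu$ starting with $B$ terminates.

\begin{theorem}
$\RCA$ proves the following for every layered hierarchy $B$ of order at most $\nu$.
\begin{enumerate}
\item If $S_B(b)\leq\tow_h(b)$ for all $b\in B$, then $\LG_\nu(B)$ follows from the well-foundedness of the proper initial segment of $W_\nu$ below $\eta_h$.
\item If there is no such $h$, then $\LG_\nu(B)$ is equivalent to $\WO(W_\nu)$.
\end{enumerate}
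\end{theorem}

\begin{proof}
In (1), the descending sequence from the proof of Theorem~\ref{thmTerm} starts below $\eta_h$, by Lemma~\ref{lemHeight}. For (2), take $B_0=B$ in the proof of Theorem~\ref{thmRCA}.
\end{proof}

The threshold depends neither on $\nu$ nor on the layers of $B$. In particular, an ordinary base hierarchy of unbounded height has the full strength of order $\omega$ once its successors are allowed to add layers.

\section{Concluding remarks}

Each layer of bases accounts for exactly one iteration of inductive definitions, and letting the number of layers grow during the process accounts for $\ID_\omega$. The symbol $D_j$ corresponds to the digits which share a $j$-block, but no $(j+1)$-block, with the number in which they occur.

We have not treated transfinite orders. One could index the layers by a well-order, or by numbers which are upgraded as the process runs, and ask whether the correspondence with iterated inductive definitions continues beyond $\ID_\omega$.

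Our assignment determines the strength of the principles, but we do not claim that $o_B(n)$ is the least ordinal that can be assigned to each individual number. Finer thresholds between $\ID_k$ and $\ID_{k+1}$, like those studied below $\mathsf{KP}$ in \cite{FMW}, would call for such a refinement. The strength of the Ackermannian variant proposed there is also not settled here.

\end{document}
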